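\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Supp}{\textnormal{Supp}}
\newcommand{\SL}{\textnormal{SL}}

\begin{document}

\title{Proper actions of wreath products via random weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cornulier, Stalder and Valette that the Haagerup Property passes to standard wreath products. A proper conditionally negative definite function is given by a single formula: the expected logarithm of a randomly weighted sum over the lamps. The proof uses no walls, cuts, median spaces or $L^1$-embeddings.
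\end{abstract}

\maketitle

\section{Introduction}

An affine isometric action of a countable group $G$ on a real Hilbert space is \emph{metrically proper} if each ball contains $g\cdot 0$ for only finitely many $g\in G$. When such an action exists, $G$ is called \emph{Haagerup}. Amenable groups and free groups are the basic examples; see \cite{CCJJV}.

A semidirect product of two Haagerup groups can fail to be Haagerup, as $\Z^2\rtimes\SL_2(\Z)$ does. This failure never occurs for the standard wreath product $H\wr G=H^{(G)}\rtimes G$, where $H^{(G)}$ is the group of finitely supported maps $w:G\to H$, and $(g\cdot w)_x=w_{g^{-1}x}$.

\begin{thm}[Cornulier, Stalder and Valette {\cite[Theorem 1.1]{CSV}}]\label{main}
The standard wreath product $H\wr G$ of two countable Haagerup groups is Haagerup.
\end{thm}

The purpose of this note is a simpler proof. Let $(X_x)_{x\in G}$ be the Gaussian process attached to a proper action of $G$. Let $\psi$ be a proper conditionally negative definite function on $H$, with $\psi(1)=0$ and $\psi\ge1$ elsewhere. We check directly that
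\[
wg\longmapsto \E\log\Big(1+e^{X_g}+\sum_{x\in G}e^{X_x}\psi(w_x)\Big)-\log 2
\]
is a proper conditionally negative definite function on $H\wr G$.

The idea is as follows. Weighting the lamp at $x$ by any $\lambda(x)>0$ gives a conditionally negative definite kernel, but translations change the weights. For $\lambda=e^X$, a translation only multiplies $\lambda$ by a random scalar, as far as its law is concerned. The logarithm turns this scalar into an additive term, and that term has mean zero.

The proof in \cite{CSV} has three stages. The action of $G$ is converted into an invariant measured walls structure, following Robertson and Steger \cite{RS}. The walls are then lifted to $H\wr G$. Finally, a second kernel is added to control the values of the lamps. Li \cite{Li} carries out this plan with cut decompositions of $L^1$-metrics, and Genevois \cite{Gen} gives a geometric version with median spaces. The shortest account that we know is Cornulier's \cite[Section 3]{Cor}, which quotes the first stage from \cite{CSV} and shortens the second. The argument below needs neither the walls nor their lifting, and one kernel controls the position, the support and the values of the lamps together. Its only inputs are the two textbook facts on kernels recalled in Section \ref{sec:tools} and the definition of a Gaussian process.

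The ingredients are not new when taken separately. The sum over the lamps is used in \cite{CSV} without weights, and Gaussian measures already underlie the walls of \cite{RS}; Remark \ref{rem:walls} gives the exact relation to the kernel of \cite{CSV}. Exponentials of the Gaussian process of an affine action occur as Radon--Nikodym derivatives in the work of Arano, Isono and Marrakchi \cite{AIM}. Gartland, Vergara and Zheng \cite{GVZ} take the logarithm of a kernel to make a multiplicative defect of invariance additive. We have not seen these ingredients combined as they are here.

The same formula also reproves two other results, namely \cite[Theorems 1.4 and 6.2]{CSV}.

\begin{thm}\label{coarse}
If two countable groups $G,H$ embed coarsely into Hilbert spaces, then $H\wr G$ does too.
\end{thm}

\begin{thm}\label{perm}
Let $G,H$ be countable Haagerup groups and $L$ a subgroup of $G$. Assume that $G/L$ carries a proper, $G$-invariant, conditionally negative definite kernel vanishing on the diagonal. Then $H^{(G/L)}\rtimes G$ is Haagerup.
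\end{thm}

Section \ref{sec:tools} sets up the two tools, and Section \ref{sec:construction} proves Theorem \ref{main}. Theorems \ref{coarse} and \ref{perm} are treated in Section \ref{sec:other}, which is not needed for Theorem \ref{main}.

\section{Kernels and Gaussian processes}\label{sec:tools}

\subsection{The logarithm of a kernel}

Let $K$ be a real symmetric kernel on a set, and consider the finite sums $\sum_{i,j}c_ic_jK(a_i,a_j)$ with $c_i\in\R$. The kernel is \emph{positive definite} if all these sums are $\ge0$. It is \emph{conditionally negative definite} if they are $\le0$ whenever $\sum_ic_i=0$; we do not require $K$ to vanish on the diagonal. It is \emph{proper} if $\{a':K(a,a')\le R\}$ is finite for all $a$ and $R$. We use two classical facts.

\begin{itemize}
\item[(A)] The conditionally negative definite kernels vanishing on the diagonal are exactly the kernels $\|f(a)-f(a')\|^2$, with $f$ a map into a real Hilbert space. For a left-invariant such kernel on a group, $f$ can be chosen as the orbit map $a\mapsto a\cdot0$ of an affine isometric action \cite[Theorem C.2.3 and Section 2.10]{BHV}.
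\item[(B)] (Schoenberg) If $K$ is conditionally negative definite, then $e^{-tK}$ is positive definite for all $t>0$ \cite[Chapter 3, Theorem 2.2]{BCR}.
\end{itemize}

The following consequence of (B) is well known.

\begin{lem}\label{log}
If $N$ is a conditionally negative definite kernel with values in $(0,\infty)$, then $\log N$ is conditionally negative definite.
\end{lem}

\begin{proof}
For $s>0$ we have $\log s=\int_0^\infty(e^{-t}-e^{-ts})\,dt/t$. So if $\sum_ic_i=0$, then
\[
\sum_{i,j}c_ic_j\log N(a_i,a_j)=-\int_0^\infty\sum_{i,j}c_ic_je^{-tN(a_i,a_j)}\,\frac{dt}{t}\le0.\qedhere
\]
\end{proof}

\subsection{The Gaussian process of an action}\label{gauss}

Let $b$ be a map from a countable group $G$ into a real Hilbert space. Choose an orthonormal basis $(e_n)$ of the closed span of $b(G)$ and independent standard Gaussian variables $(\gamma_n)$. Then $X_x=\sum_n\langle b(x),e_n\rangle\gamma_n$ defines a centered Gaussian process on $G$, with covariance $\E X_xX_y=\langle b(x),b(y)\rangle$. In particular
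\begin{equation}\label{mean}
\E X_x=0,\qquad \E\max(0,X_x)=\|b(x)\|/\sqrt{2\pi}.
\end{equation}

Suppose that $b(x)=x\cdot0$ for an affine isometric action. Then $X_1=0$, and for each $k\in G$,
\begin{equation}\label{law}
(X_{kx}-X_k)_{x\in G}\ \text{ has the same law as }\ (X_x)_{x\in G}.
\end{equation}
Indeed, both are centered Gaussian processes, and their covariances agree because $\langle b(kx)-b(k),b(ky)-b(k)\rangle=\langle b(x),b(y)\rangle$.

\section{Averaging weighted kernels}\label{sec:construction}

Fix metrically proper actions of the countable groups $G$ and $H$, with orbit maps $b(x)=x\cdot0$ and $\beta(s)=s\cdot0$. Let $X$ be the Gaussian process of $b$. For $s,t\in H$, put
\begin{equation}\label{defu}
u(s,t)=\|\beta(s)-\beta(t)\|^2+\tfrac12\|\delta_s-\delta_t\|_{\ell^2(H)}^2.
\end{equation}
This kernel is left-invariant, proper and conditionally negative definite. It equals $0$ on the diagonal and is at least $1$ off the diagonal.

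Write the elements of $H\wr G$ as $wg$, with $w\in H^{(G)}$ and $g\in G$. Given weights $\lambda:G\to(0,\infty)$, set
\[
N_\lambda(vg,wh)=\lambda(g)+\lambda(h)+\sum_{x\in G}\lambda(x)\,u(v_x,w_x).
\]
The sum has finitely many non-zero terms. Now take the random weights $\lambda(x)=e^{X_x}$ and define, for $a,a'\in H\wr G$,
\begin{equation}\label{defK}
K(a,a')=\E\log N_\lambda(a,a')-\log2.
\end{equation}
The expectation exists: $N_\lambda(a,a')$ is a linear combination, with positive coefficients, of finitely many $e^{X_x}$, so $|\log N_\lambda(a,a')|$ is at most a constant plus the sum of the corresponding $|X_x|$.

\begin{prop}\label{cons}
The kernel $K$ on $H\wr G$ is
\begin{itemize}
\item[(i)] conditionally negative definite and zero on the diagonal;
\item[(ii)] left-invariant;
\item[(iii)] proper.
\end{itemize}
\end{prop}

\begin{proof}
(i) Fix $\lambda$. Against coefficients of sum zero, the term $\lambda(g)+\lambda(h)$ contributes $0$, and each term $\lambda(x)u(v_x,w_x)$ contributes at most $0$. So $N_\lambda$ is conditionally negative definite. By Lemma \ref{log} so is $\log N_\lambda$, and hence so is $K$. On the diagonal, $K(wg,wg)=\E X_g=0$.

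(ii) Each $N_\lambda$ is invariant under $H^{(G)}$, since $u$ is left-invariant. Let $k\in G$ and put $\lambda'(x)=\lambda(kx)/\lambda(k)$. As $k\,(vg)=(k\cdot v)(kg)$, replacing $x$ by $kx$ in the sum gives
\[
N_\lambda(ka,ka')=\lambda(k)\,N_{\lambda'}(a,a').
\]
By \eqref{law}, $\lambda'$ has the same law as $\lambda$. Taking logarithms and expectations, we get $K(ka,ka')=\E X_k+K(a,a')=K(a,a')$.

(iii) By (ii), it is enough to show that for each $R$, only finitely many $wg$ satisfy $\E\log N_\lambda(1,wg)\le R$. Since
\[
N_\lambda(1,wg)=1+e^{X_g}+\sum_{x\in G}e^{X_x}u(1,w_x),
\]
and $u(1,w_x)\ge 1$ on $\Supp(w)$, we have
\begin{align*}
\log N_\lambda(1,wg)&\ge\max(0,X_x)&&\text{for }x\in\Supp(w)\cup\{g\},\\
\log N_\lambda(1,wg)&\ge X_x+\log u(1,w_x)&&\text{for }x\in\Supp(w).
\end{align*}
Take expectations and use \eqref{mean}. The first line puts $g$ and $\Supp(w)$ inside the finite set $\{x\in G:\|b(x)\|\le\sqrt{2\pi}R\}$. The second puts all values of $w$ inside the finite set $\{s\in H:u(1,s)\le e^R\}$. This leaves finitely many choices for $wg$.
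\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (i), (ii) and (A), there is an affine isometric action of $H\wr G$ on a Hilbert space with $\|a\cdot0\|^2=K(1,a)$. It is metrically proper by (iii).
\end{proof}

\begin{rem}\label{rem:walls}
The kernel built from walls in \cite[Theorem 4.2]{CSV} is a degenerate limit of $K$. Let $K_t$ be obtained by using $tX$ in place of $X$, and let $S=\Supp(v^{-1}w)\cup\{g,h\}$. As $t\to\infty$,
\[
\frac2t\,K_t(vg,wh)\longrightarrow 2\,\E\max_SX=\E\big(\max_SX-\min_SX\big).
\]
The right-hand side is the measure of the set of half-spaces $\{x:X_x(\omega)>r\}$ that cut $S$, for the measure $d\mathbf{P}(\omega)\,dr$. The limit forgets the values of the lamps, which is why a second kernel is needed in \cite{CSV}. On the other hand, walls give estimates on $L^1$-compression, about which we claim nothing.
\end{rem}

\section{Further applications}\label{sec:other}

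\subsection{Coarse embeddability}

A map $f$ from a countable group to a Hilbert space is a \emph{coarse embedding} if, for every set $E$ of pairs $(a,a')$, the quantity $\|f(a)-f(a')\|$ is bounded on $E$ exactly when $a^{-1}a'$ takes finitely many values on $E$.

\begin{proof}[Proof of Theorem \ref{coarse}]
Let $b$ and $\beta$ be coarse embeddings of $G$ and $H$. Define $X$ as in Paragraph \ref{gauss}, and $u$ and $K$ by \eqref{defu} and \eqref{defK}. The proof of Proposition \ref{cons}(i) uses no action, so by (A) we can write $K(a,a')=\|f(a)-f(a')\|^2$.

Given $vg$ and $wh$, put $S=\Supp(v^{-1}w)\cup\{g,h\}$ and $M=2+\sum_xu(v_x,w_x)$. Since $\E X_g=0$,
\[
K(vg,wh)+\log2=\E\log\Big(1+e^{X_h-X_g}+\sum_xe^{X_x-X_g}u(v_x,w_x)\Big).
\]
As in Proposition \ref{cons}(iii), this is at least $\|b(x)-b(g)\|/\sqrt{2\pi}$ for $x\in S$, and at least $\log u(v_x,w_x)$ for $x\in\Supp(v^{-1}w)$. The argument of the logarithm is at most $M\exp\sum_{x\in S}\max(0,X_x-X_g)$, so also
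\[
K(vg,wh)+\log2\le\log M+\sum_{x\in S}\|b(x)-b(g)\|/\sqrt{2\pi}.
\]
Hence $K$ is bounded on a set $E$ of pairs $(vg,wh)$ if and only if the sets $g^{-1}S$ stay in one finite subset of $G$ and the elements $v_x^{-1}w_x$ stay in one finite subset of $H$. This says exactly that $(vg)^{-1}wh=\big(g^{-1}\cdot(v^{-1}w)\big)\,g^{-1}h$ takes finitely many values on $E$. So $f$ is a coarse embedding.
\end{proof}

\subsection{Permutational wreath products}

\begin{proof}[Proof of Theorem \ref{perm}]
Pull the given kernel back to $G$ and apply (A). We obtain an action of $G$ in which $L$ fixes $0$, and whose orbit map $b$ is proper as a map on $G/L$. The process $X$ and the weights $\lambda=e^X$ are then indexed by $G/L$. With $u$ as in Section \ref{sec:construction}, define $K$ by \eqref{defK}, where now
\[
N_\lambda(vg,wh)=\lambda(gL)+\lambda(hL)+\sum_{y\in G/L}\lambda(y)\,u(v_y,w_y).
\]
Parts (i) and (ii) of Proposition \ref{cons} hold with the same proofs, using $\lambda'(y)=\lambda(ky)/\lambda(kL)$. The proof of (iii) shows that a bound on $K(1,wg)$ leaves finitely many choices for $w$. Let $b'$ be the orbit map of a metrically proper action of $G$. Then $K(vg,wh)+\|b'(g)-b'(h)\|^2$ has all three properties (i)--(iii), and we conclude by (A).
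\end{proof}

\end{document}
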